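\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openquestion}[theorem]{Open Question}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\SHK}{\mathsf{S\!H\!K}}
\newcommand{\W}{\mathsf W}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfm}{\mathsf m}
\newcommand{\E}{\mathsf E}
\newcommand{\U}{\mathsf U}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calX}{\mathcal X}
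\newcommand{\calD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Reaction-diffusion flows on the Hellinger-Kantorovich and Spherical
Hellinger-Kantorovich spaces\\ without geodesic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\tableofcontents}

\begin{abstract}
Evolutionary Variational Inequalities (EVI) on the Hellinger-Kantorovich space
and its sphere give unique solutions for measure data and Lipschitz dependence
on these data. They have been established for gradient flows of geodesically
semiconvex energies on convex domains. We prove that these conclusions need
neither geodesic convexity, nor a gradient structure, nor a convex domain. They
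hold for scalar reaction-drift-diffusion equations on every smooth bounded
domain, under conditions that restrict the nonlinearities only near zero and
infinite density. Counterexamples show that the exponents in these conditions
are optimal up to endpoints. The proof constructs an equivalent metric in which
the diffusion is dissipative. The same construction shows that, on a convex
domain, a nonlinear diffusion violating McCann's condition on any compact range
of positive densities is an EVI flow for a distance bi-Lipschitz equivalent to
the Wasserstein distance.
\end{abstract}

\noindent\emph{Keywords:} Hellinger-Kantorovich space, Spherical
Hellinger-Kantorovich space, measure data, McCann's condition, concave mobility,
density estimates.

\section{Introduction}

The Hellinger-Kantorovich distance $\HK$ on the space $\calM(X)$ of finite
nonnegative measures allows mass to be transported as well as created and
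destroyed \cite{CPSV18,KMV16,LMS18}. The length distance that it induces on the
probability measures $\calP(X)$ is the spherical distance $\SHK$ of \cite{LaM19}.
In both spaces, gradient flows of internal energies are reaction-diffusion
equations. Laschos and Mielke \cite{LaM22} proved that a geodesically semiconvex
internal energy on a compact convex set generates an EVI flow. In particular,
the flow is unique and depends Lipschitz continuously on the initial measure.

Few reaction-diffusion equations meet these hypotheses. The gradient structure
determines the reaction from the diffusion. Semiconvexity imposes inequalities
at every density \cite{LMS23}, and on the sphere it fails even for the porous
medium energies \cite{Las26a}. Our aim is to find out which equations generate
Lipschitz semigroups on the two spaces once these restrictions are dropped.

Throughout, $X\subset\R^d$ is the closure of a bounded connected open set with
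smooth boundary and outer normal $\nn$. We study
\begin{equation}\label{eq:PDE}
\begin{aligned}
&\partial_t\rho=\Delta P(\rho)-\DIV(\rho b)
 +\rho\Big(G(x,\rho)-\theta\int_X\rho\,G(y,\rho)\dd y\Big)&&\text{in }X,\\
&(\nabla P(\rho)-\rho b)\cdot\nn=0&&\text{on }\partial X,
\end{aligned}
\end{equation}
where $\theta\in\{0,1\}$. The state space $(\calX,\sfd)$ is $(\calM(X),\HK)$ for
$\theta=0$ and $(\calP(X),\SHK)$ for $\theta=1$. We always suppose that
\[
b\in C^\infty(X;\R^d),\qquad G\in C^\infty(X\times(0,\infty)),\qquad
P\in C([0,\infty))\cap C^\infty((0,\infty)),
\]
with $P(0)=0$ and $P'>0$ on $(0,\infty)$. The diffusion may degenerate at
$\rho=0$, and $\rho G$ is understood to vanish there. We write
\[
\kappa:=1-\frac1d,\qquad \sfm(\rho):=\frac{\rho P'(\rho)}{P(\rho)}.
\]
McCann's condition for displacement convexity \cite{McC97} is $\sfm\ge\kappa$ on
$(0,\infty)$. Our assumption concerns only the two ends of this interval.

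\begin{assumptionA}
There are $C>0$ and $\sigma<1/d$ with the following properties.
\begin{enumerate}
\item[(A1)] \emph{Small densities.}
$\kappa<\liminf_{\rho\to0}\sfm\le\limsup_{\rho\to0}\sfm<\infty$, and for $\rho\le1$
\[
P(\rho)\le C\rho,\qquad |G|+|\nabla_xG|\le C,\qquad
|\rho\,\partial_\rho G|^2\le C\,P(\rho)/\rho .
\]
\item[(A2)] \emph{Large densities.}
$\kappa<\liminf_{\rho\to\infty}\sfm\le\limsup_{\rho\to\infty}\sfm<\infty$, and for $\rho\ge1$
\[
|G|+|\nabla_xG|+|\rho\,\partial_\rho G|\le C\rho^{\sigma-1}P(\rho).
\]
If $\theta=0$, then $G$ is also bounded from above.
\end{enumerate}
\end{assumptionA}

\begin{definition}[Weak solutions]\label{de:weak}
A weakly continuous curve $\mu:[0,\infty)\to\calX$ is a \emph{weak solution} of
\eqref{eq:PDE} if, for all $0<t_0<t_1$, it has a bounded density $\rho$ on
$[t_0,t_1]\times X$ and
\[
\int_X\zeta\rho\dd x\,\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int_X
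\Big[\rho\,\partial_t\zeta+P(\rho)\Delta\zeta+\rho\,b\cdot\nabla\zeta
+\rho\Big(G-\theta\!\int_X\rho G\Big)\zeta\Big]\dd x\dd t
\]
for all $\zeta\in C^{1,2}([t_0,t_1]\times X)$ with $\partial_\nn\zeta=0$.
\end{definition}

\begin{mainresult}
Let Assumption A hold. Then for every $\mu\in\calX$ there is exactly one weak
solution $t\mapsto S_t\mu$ of \eqref{eq:PDE} with $S_0\mu=\mu$. The maps $S_t$
form a semigroup. For all $T,M>0$ there is $L$ such that
\begin{equation}\label{eq:Lip}
\sfd(S_t\mu,S_t\nu)\le L\,\sfd(\mu,\nu)
\end{equation}
for all $t\in[0,T]$ and all $\mu,\nu\in\calX$ of mass at most $M$.
\end{mainresult}

The constant $L$ involves no bound on densities or energies, so atoms and vacuum
are allowed.

Since no convexity is assumed, the squared distance between two solutions need
not satisfy a Gr\"onwall inequality. We obtain one after replacing the Onsager
operator $\varphi\mapsto-\DIV(\rho\nabla\varphi)+4\rho\varphi$ of $\HK$ by
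\begin{equation}\label{eq:Onsager}
\varphi\mapsto-\DIV\big(w(x)\,h(\rho)\nabla\varphi\big)+4\rho\varphi .
\end{equation}
Here $w$ is a positive weight and $h$ is an explicit concave function with
$c\rho\le h(\rho)\le\rho$, so the metric changes only by a bounded factor. The
weight compensates for a non-convex boundary. The main point is that bending $h$
at small densities compensates for an arbitrarily large violation of McCann's
condition at intermediate densities. For pure diffusion this restores the EVI
itself.

\begin{theorem}[EVI flows beyond McCann's condition]\label{th:EVI}
Let $d\ge2$, let $X$ be convex, and let $\sfm\ge\kappa$ outside some compact
subset of $(0,\infty)$. Assumption A is not required. Then there are a constant
$L$, a geodesic distance $\W_h$ on $\calP(X)$ with $\W_2\le\W_h\le L\W_2$, and an
internal energy $\U$ with the following property. The Neumann flow of
$\partial_t\rho=\Delta P(\rho)$ on smooth positive probability densities extends
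to the $\mathrm{EVI}_0$ flow $S$ of $(\calP(X),\U,\W_h)$. In particular,
\[
\W_2(S_t\mu,S_t\nu)\le L\,\W_2(\mu,\nu)\qquad
\text{for all }t\ge0\text{ and }\mu,\nu\in\calP(X).
\]
\end{theorem}

The last estimate with $L=1$ is equivalent to McCann's condition at all
densities \cite{BoC14}.

For bounded solutions of \eqref{eq:PDE}, only the behaviour near vacuum matters.

\begin{corollary}\label{co:bounded}
Assume only \emph{(A1)}. Any two weak solutions whose densities are bounded by
$K$ on $[0,T]$ satisfy \eqref{eq:Lip} with $L=L(K,T)$.
\end{corollary}

Condition (A1) is automatic if $P$ and $G$ are smooth up to $\rho=0$ and
$P'(0)>0$. So the corollary covers every smooth non-degenerate equation of the
form \eqref{eq:PDE}, including those of Fisher-KPP and bistable type.

\begin{example}[Gradient flows]\label{ex:GF}
Let $V$ be smooth, and let $E\in C([0,\infty))\cap C^\infty((0,\infty))$ satisfy
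$E(0)=0$ and $E''>0$. The gradient-flow equation of
$\E(\rho)=\int(E(\rho)+V\rho)$ in $(\calX,\sfd)$ is \eqref{eq:PDE} with
\[
P=\rho E'-E,\qquad b=-\nabla V,\qquad G=-4(E'+V).
\]
Assumption A holds whenever $\sfm$ has finite limits $m_0>1$ at $0$ and
$m_\infty>\kappa$ at $\infty$. Indeed, near $0$ we have $P\le C\rho^{1+\eta}$ for
some $\eta>0$. Hence $E'$ is bounded there, and
$|\rho\partial_\rho G|=4P'\le CP/\rho$. For large $\rho$, choose
$\sigma\in(0,1/d)$ with $\sigma>1-m_\infty$. Then $\rho^{\sigma-1}P$ is
eventually increasing, and
$|E'(\rho)|\le C+C\int_1^\rho P(r)r^{-2}\dd r\le C\rho^{\sigma-1}P(\rho)$.

Thus all these energies generate Lipschitz semigroups on both spaces, for every
smooth potential and every smooth domain. If $d\ge2$ and $m_\infty<\kappa$, then
\eqref{eq:Lip} fails already for $V=0$, see Proposition~\ref{pr:sharpP}.
\end{example}

\begin{example}[General growth laws]\label{ex:nonGF}
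Let $\theta=0$ and $P=\rho^m$ with $m>1$. Assumption A holds for the tumour
growth models of \cite{PQV14}, where $G$ is a function of the pressure
$\rho^{m-1}$, if this function is smooth, Lipschitz and bounded above. For
\begin{equation}\label{eq:absorb}
\partial_t\rho=\Delta\rho^m-\rho^q,\qquad q>1,
\end{equation}
it holds exactly when $\frac{m+1}2\le q<m+\frac1d$. By
Proposition~\ref{pr:sharpG}, estimate \eqref{eq:Lip} is false for
$q<\frac{m+1}2$ and for $q>m+\frac1d$.
\end{example}

\begin{openquestion}
Does \eqref{eq:Lip} hold at the endpoints $q=m+1/d$ and $m_\infty=\kappa$?
Theorem~\ref{th:EVI} includes the second endpoint, but only for pure diffusion
and the distance $\W_2$.
\end{openquestion}

Section~\ref{se:versus} compares our results with earlier work, and
Section~\ref{se:spaces} collects what we need about the distances. In
Section~\ref{se:density} we prove density bounds for a regularized equation.
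Section~\ref{se:Onsager} constructs the operator \eqref{eq:Onsager} and proves
the central estimate. The proofs are completed in Section~\ref{se:proofs}. The
counterexamples are in the appendix.

\section{Lipschitz stability versus geodesic convexity}\label{se:versus}

For a concrete case, take $d\ge2$, $V=0$ and $E''(\rho)=(\rho-1)^2+\frac1{20}$.
Then $m_0=2$ and $m_\infty=4$, while
\[
P'(1)=\tfrac1{20}<\tfrac12\big(\tfrac1{12}+\tfrac1{40}\big)=\tfrac12P(1).
\]
So McCann's condition fails at $\rho=1$. It is part of the criterion of
\cite{LMS23}, hence this energy is not geodesically $\lambda$-convex for $\HK$
for any $\lambda$, even on a ball. Therefore it has no EVI flow for $\HK$
\cite{DaS08}. The Main Result applies to it nonetheless.

The closest results are those of \cite{LaM22} and two recent papers of Laschos.
The paper \cite{Las26a} treats unbounded convex domains and finds new semiconvex
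energies on the sphere. It also constructs the spherical flow of sums of powers
from semiconvexity on sublevels, and extends this flow by continuity to all of
$\calP(X)$. The generation theorem of \cite{Las26b} applies to general
semiconvex functionals on $(\calM(X),\HK)$ for convex $X$ of diameter less than
$\pi/2$. All these results use a gradient structure, a convex domain and a form
of geodesic convexity. Without convexity, weak solutions of the gradient-flow
equations were constructed in \cite{Fle21,KoV19,KoV20}. Without a gradient
structure, contraction in $\HK$ is known for the linear heat flow \cite{LuS21}.
Measure data are classical for pure diffusion \cite{Pie82} and for semilinear
equations with absorption \cite{BrF83}.

Our results do not contain those of \cite{LaM22,Las26a}. We do not treat
nonsmooth energies, hard density constraints or unbounded domains, and we do not
study the minimizing movement scheme. The Main Result also excludes growth rates
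that are unbounded at vacuum, for which weak solutions can be non-unique
\cite[Sec.~2]{LaM22}. Where both theories apply, they give the same flow, see
Remark~\ref{re:same}.

Several ingredients of the proof are known. The differentiation of a metric
along a flow is due to Otto and Westdickenberg \cite{OtW05} and to Daneri and
Savar\'e \cite{DaS08}. It was adapted to reaction-diffusion systems in
\cite{LiM13}. We use its dual form, as in \cite{AMS19}. De Ponti, Muratori and
Orrieri \cite{DMO22} combined that form with $L^1$-$L^\infty$ smoothing to prove
Wasserstein stability under negative Ricci curvature, assuming McCann's
condition. Weights at a non-convex boundary are standard for linear diffusions
\cite{Wan14}.

Distances with concave mobility were introduced in \cite{DNS09}, and a
generalized McCann condition for them was found in \cite{CLSS10}. The Hessian of
the energy then contains a nonnegative term $|h''|P'|\nabla\rho|^2|\nabla\varphi|^2$.
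This term is discarded in \cite{CLSS10} and is used in \cite{LiMS12} to control
potentials. Murai \cite{Mur26} proves an EVI for nonlinear mobilities on
non-convex domains. The new step here is to use this term to relax McCann's
condition, with a mobility that stays comparable to $\rho$. The conclusions then
hold in the original distance.

\section{The metric spaces $(\calM(X),\HK)$ and $(\calP(X),\SHK)$}\label{se:spaces}

\subsection{The dynamic formulation}

Integrals without a domain are taken over $X$. The letters $c,C$ denote positive
constants that may change from line to line. We use the formula
\begin{equation}\label{eq:BB}
\HK^2(\mu_0,\mu_1)=\inf\int_0^1\!\!\int\Big(|u_s|^2+\frac{r_s^2}4\Big)\dd\mu_s\dd s .
\end{equation}
The infimum is over weakly continuous curves in $\calM(X)$ from $\mu_0$ to
$\mu_1$ that solve $\partial_s\mu+\DIV(u\mu)=r\mu$ in $(0,1)\times\R^d$.
Restricting to curves in $\calP(X)$ gives $\SHK$, and restricting to $r=0$ gives
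$\W_2$. These are the usual distances built on the intrinsic length metric of
$X$, and they metrize weak convergence \cite{LMS18,LaM19}. In particular, the
measures of mass at most $M$ form a compact set. We have
\begin{equation}\label{eq:mass}
\big|\sqrt{\mu_0(X)}-\sqrt{\mu_1(X)}\big|\le\HK(\mu_0,\mu_1)\le\|\mu_0-\mu_1\|_{\rm TV}^{1/2}.
\end{equation}
For $\zeta\in C^1(X)$ and a curve with action $\mathcal A$ in \eqref{eq:BB}, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:test}
\Big|\int\zeta\dd(\mu_1-\mu_0)\Big|^2\le\mathcal A\,\sup_s\int(|\nabla\zeta|^2+4\zeta^2)\dd\mu_s .
\end{equation}

\subsection{Regular curves}

Fix $p>d+2$. Let $\calD$ be the set of strictly positive densities in
$W^{1,p}(X)$ that belong to $\calX$. A \emph{regular curve} is an absolutely
continuous curve $[0,1]\to W^{1,p}(X)$ with values in $\calD$. Its length is
$\int_0^1\|\partial_s\rho_s\|_{\rho_s}\dd s$, where
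\begin{equation}\label{eq:norm}
\|\delta\|_\rho:=\sup\Big\{\int\varphi\delta\ :\ \int\rho\,(|\nabla\varphi|^2+4\varphi^2)\le1\Big\}.
\end{equation}
It suffices to take smooth $\varphi$ with $\partial_\nn\varphi=0$, because these
are dense in $H^1(X)$.

\begin{lemma}\label{le:length}
The distance $\sfd$ between two elements of $\calD$ is the infimum of the
lengths of the regular curves joining them. The same holds for $\W_2$ on
probability densities if $4\varphi^2$ is omitted in \eqref{eq:norm}.
\end{lemma}

\begin{proof}
By the Riesz theorem, $\|\delta\|_\rho^2$ is the least value of
$\int\rho(|u|^2+r^2/4)$ subject to $\delta=-\DIV(\rho u)+\rho r$ with no flux
through $\partial X$. Hence $\sfd$ is at most the length of any regular curve.

Conversely, extend $\nn$ to a smooth compactly supported field and put
$\Phi_n=\mathrm{id}-\nn/n$. For large $n$ this diffeomorphism maps $X$ into its
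interior. Let $\eta_n$ be a mollifier of radius less than
$\operatorname{dist}(\Phi_n(X),\partial X)$, and set
\[
R_n\mu=\big(1-\tfrac1n\big)\,\eta_n*(\Phi_n)_\sharp\mu+\tfrac1{n|X|}\in\calD .
\]
If $(\mu_s,u_s,r_s)$ has finite action $\mathcal A$, then $R_n\mu_s$ is a regular
curve. Up to the factor $1-\frac1n$, its flux is
$\eta_n*(\Phi_n)_\sharp(D\Phi_nu_s\,\mu_s)$ and its source is
$\eta_n*(\Phi_n)_\sharp(r_s\mu_s)$. By Jensen's inequality its length is at most
$(1+C/n)\mathcal A^{1/2}$.

It remains to join an endpoint $\rho\in\calD$ to $R_n\rho$. On the segment
$(1-s)\rho+sR_n\rho$ the density is at least $(1-s)\min\rho$. So its length is
at most $C\|R_n\rho-\rho\|_{L^2}\int_0^1(1-s)^{-1/2}\dd s$, which tends to $0$.
For $\W_2$ this last bound uses Poincar\'e's inequality.
\end{proof}

\section{Density bounds for the regularized equation}\label{se:density}

\subsection{Classical solutions}

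A drift pointing away from the boundary can create vacuum. We prevent this by a
small inflow $\eps\in[0,1]$ and consider
\begin{equation}\label{eq:reg}
\partial_t\rho=\Delta P(\rho)-\DIV(\rho b)+\rho g,\qquad
(\nabla P(\rho)-\rho b)\cdot\nn=\eps,
\end{equation}
where $g=G(x,\rho)-\theta\gamma(t)$ and $\gamma=\int\rho G+\eps|\partial X|$. For
Lipschitz $\zeta$ this reads
\begin{equation}\label{eq:regweak}
\int\zeta\,\partial_t\rho=\int\big[(\rho b-P'\nabla\rho)\cdot\nabla\zeta+\rho g\zeta\big]
+\eps\int_{\partial X}\zeta .
\end{equation}
For $\theta=1$ unit mass is preserved.

We use the following standard facts about scalar non-degenerate quasilinear
equations with conormal boundary conditions \cite{Ama90,Ama89,LSU68}.
\begin{itemize}
\item For $\rho_0\in\calD$ there is a unique maximal solution
$\rho(t)=S^\eps_t\rho_0\in\calD$, $0\le t<t_+$. It is continuous in $W^{1,p}$ and
smooth for $t>0$.
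\item The map $(t,\rho_0)\mapsto S_t^\eps\rho_0$ is $C^1$ for $t>0$. The
derivative $\delta(t)=DS^\eps_t(\rho_0)\delta_0$ solves the linearized problem
and tends to $\delta_0$ as $t\to0$.
\item If the values of $\rho$ stay in a compact subset of $(0,\infty)$ on bounded
time intervals, then $t_+=\infty$.
\end{itemize}
The nonlocal term does not affect these facts. It is a smooth lower-order map on
$W^{1,p}$, and for the last one $\gamma$ is just a bounded coefficient.

In the rest of this section Assumption A holds. Then $\sfm$ lies between two
positive constants, and there is $\kappa_1>\kappa$ with $\sfm\ge\kappa_1$ outside
a compact subset of $(0,\infty)$. Enlarging $\sigma$, we may assume
$\max\{0,1-\kappa_1\}\le\sigma<1/d$. We put
\[
\Gamma(K):=K^{\sigma-1}P(K),\qquad \Lambda(K):=K^\sigma\Gamma(K).
\]
Since $\Gamma$ is eventually nondecreasing, $c\le\Gamma(\rho)\le C\Gamma(K)$ for
$1\le\rho\le K$. For a solution of \eqref{eq:reg} we write
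$K(t):=\max\{1,\sup\rho(t)\}$. Then $|g(t,\cdot)|\le C\Gamma(K(t))$.

\subsection{Upper and lower bounds}

\begin{lemma}\label{le:density}
Let $\eps\in(0,1]$ and let $\rho_0\in\calD$ have mass at most $M$. Then
$t_+=\infty$. For $0<t_*<T$ we have
\begin{equation}\label{eq:density}
\int_0^T\Lambda(K(t))\dd t\le C_{M,T},\qquad
\sup_{[t_*,T]}K\le C_{M,T,t_*},\qquad \sup_{[0,T]}K\le C_{M,T}\,K(0),
\end{equation}
with constants independent of $\eps$ and $\rho_0$.
\end{lemma}

\begin{proof}
All times below lie in $[0,T]\cap[0,t_+)$. There the mass is bounded by some
$M_1=M_1(M,T)$, because $G$ is bounded above if $\theta=0$. For $K\ge4$ and a
constant $C_1$ to be chosen, set
\[
D=P(K)/K,\qquad \ell=(C_1/K)^{1/d},\qquad \tau=\tau_K=\ell^2/D .
\]
We claim that there is $K_*$ such that, for $K\ge K_*$,
\begin{equation}\label{eq:halve}
\rho(t_0)\le K\quad\Longrightarrow\quad
\rho\le2K\text{ on }[t_0,t_0+\tau_K]\ \text{ and }\ \rho(t_0+\tau_K)\le K/2 .
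\end{equation}

\underline{Step 1: Energy estimate.} Suppose that $\rho\le2K$ on $[t_0,t_1]$,
where $t_1\le t_0+\tau$. For $l\ge K/4$ test \eqref{eq:regweak} with
$u=(\rho-l)_+$. We have $P'\ge cD$ on $[K/4,2K]$ and
$\int_{\partial X}u\le C\int(|\nabla u|+u)$. Young's inequality gives
\begin{equation}\label{eq:energy}
\ddt\int u^2+cD\int|\nabla u|^2\le CK^2\Big(\frac1D+\Gamma(K)\Big)|\{\rho>l\}| .
\end{equation}
As $K\to\infty$, the quantities $\ell$,
$\tau/D=C_1^{2/d}(K^\kappa/P(K))^2$ and $\tau\Gamma(K)=\ell^2K^\sigma$ tend to
$0$. So for $K\ge K_*(C_1)$ we have $\ell\le1$, and the right-hand side of
\eqref{eq:energy} is at most $K^2|\{\rho>l\}|/\tau$.

\underline{Step 2: De Giorgi iteration.} Let $l_n=l_\infty-2^{-n-2}K$. We consider
two cases:
\begin{enumerate}
\item[(i)] $\rho(t_0)\le K$, $l_\infty=3K/2$ and $s_n=t_0$;
\item[(ii)] $t_1=t_0+\tau$, $l_\infty=K/2$ and $s_n=t_0+(1-2^{-n})\tau/2$.
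\end{enumerate}
Let $u_n=(\rho-l_n)_+$, and let $a_n$ be the measure of $\{\rho>l_n\}$ in
$(s_n,t_1)\times X$. In case (i) we have $u_n(t_0)=0$. In case (ii) we multiply
\eqref{eq:energy} by a cutoff that rises from $0$ at $s_n$ to $1$ at $s_{n+1}$.
Since $u_n\le2K$ and $D\le1/\tau$, both cases give
\[
\sup_{[s_{n+1},t_1]}\|u_n\|_{L^2}^2+D\int_{s_{n+1}}^{t_1}\|u_n\|_{H^1}^2\dd t
\le C2^nK^2a_n/\tau .
\]
The inequality $\int u^{2+4/d}\le C\|u\|_{L^2}^{4/d}\|u\|_{H^1}^2$ then yields
\[
(2^{-n-3}K)^{2+4/d}\,a_{n+1}\le CD^{-1}\big(2^nK^2a_n/\tau\big)^{1+2/d}.
\]
Thus $y_n=a_n/(\tau\ell^d)$ satisfies $y_{n+1}\le C^{n+1}y_n^{1+2/d}$, with $C$
independent of $C_1$ and $K$. By Chebyshev's inequality $y_0\le4M_1/C_1$. We fix
$C_1$ so large that $y_n\to0$.

In case (i) we obtain $\rho\le3K/2$ on $[t_0,t_1]$. By continuity, $\rho$
therefore cannot reach $2K$ on $[t_0,t_0+\tau]$. Case (ii) now gives the rest of
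\eqref{eq:halve}.

\underline{Step 3: Summation.} Put $K_i=2^iK_*$ and let $I\ge0$ be minimal with
$\rho_0\le K_I$. By \eqref{eq:halve}, the solution passes through consecutive
time intervals of lengths $\tau_{K_I},\dots,\tau_{K_1}$, on which
$\rho\le2K_I,\dots,2K_1$. Afterwards $\rho\le2K_*$, by repeated use of
\eqref{eq:halve} with $K=K_*$. Moreover
\[
c\,\tau_{K_i}\le\Lambda(2K_i)\,\tau_{K_i}\le CK_i^{2\sigma-2/d},
\]
which is summable because $\sigma<1/d$. This proves the three bounds in
\eqref{eq:density}.

\underline{Step 4: Positivity.} Choose $\beta>\sup|g-\DIV b|$ and
$0<y<\min\rho_0$ with $y\|b\|_\infty<\eps$. Suppose that $\rho$ touches
$y\mathrm e^{-\beta t}$ for a first time. At an interior contact point we have
$\partial_t\rho\le-\beta\rho$, whereas the equation gives
$\partial_t\rho\ge(g-\DIV b)\rho$. At a boundary contact point we have
$\partial_\nn\rho\le0$, whereas $P'\partial_\nn\rho=\eps+\rho\,b\cdot\nn>0$. Both
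are impossible. Hence $\rho>y\mathrm e^{-\beta t}$, and $t_+=\infty$.
\end{proof}

\subsection{Comparison with weak solutions}

The next lemma uses the classical duality method, see \cite{Vaz07}.

\begin{lemma}\label{le:L1}
Let $\rho$ solve \eqref{eq:reg} with $\eps\in(0,1]$. Let $\tilde\rho$ be either a
solution of \eqref{eq:reg} with inflow $\tilde\eps\in(0,1]$, or a weak solution
of \eqref{eq:PDE}, in which case $\tilde\eps:=0$. If both are bounded by $K$ on
$[0,T]$, then
\[
\|\rho(t)-\tilde\rho(t)\|_{L^1}\le C_{K,T}\big(\|\rho(0)-\tilde\rho(0)\|_{L^1}
+|\eps-\tilde\eps|\big)\qquad\text{for }t\le T.
\]
\end{lemma}

\begin{proof}
Put $u=\rho-\tilde\rho$. Let $\mathsf a=(P(\rho)-P(\tilde\rho))/u$ where $u\ne0$,
and $\mathsf a=1$ elsewhere. Since $P'$ is bounded on $(0,K]$ and $\rho$ is
bounded away from $0$, the function $\mathsf a$ lies between two positive
constants. Take smooth $\mathsf a_n\to\mathsf a$ a.e.\ with the same bounds.
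Given $\bar\zeta\in C_c^\infty(\operatorname{int}X)$ with $|\bar\zeta|\le1$, solve
\[
\partial_s\zeta_n+\mathsf a_n\Delta\zeta_n+b\cdot\nabla\zeta_n=0\ \text{ for }s<t,
\qquad\partial_\nn\zeta_n=0,\qquad\zeta_n(t)=\bar\zeta .
\]
Then $|\zeta_n|\le1$. Testing with $\Delta\zeta_n$ shows that $\Delta\zeta_n$ is
bounded in $L^2((0,t)\times X)$ uniformly in $n$.

By (A1), $\rho G$ is Lipschitz in $\rho\in[0,K]$. Hence the reaction terms of the
two equations differ in $L^1$ by at most $C_K(\|u\|_{L^1}+|\eps-\tilde\eps|)$. We
test both equations with $\zeta_n$, which is allowed down to time $0$ by weak
continuity, and obtain
\[
\int\bar\zeta\,u(t)\le\|u(0)\|_{L^1}+\int_0^t\!\!\int(\mathsf a-\mathsf a_n)\,u\,\Delta\zeta_n
+C_K\int_0^t\big(\|u\|_{L^1}+|\eps-\tilde\eps|\big)\dd s .
\]
The middle term tends to $0$. Now take the supremum over $\bar\zeta$ and apply
Gr\"onwall's lemma.
\end{proof}

\section{An equivalent Onsager operator}\label{se:Onsager}

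\subsection{A relaxed McCann condition}

Call $h:[0,\infty)\to[0,\infty)$ a \emph{mobility} if it is concave and
$C^{1,1}$, with $h(0)=0$ and $c\le h'\le1$ for some $c>0$. We define
\[
\chi_h(\rho):=\frac{\rho h'}{h}-\frac{\rho h''}{2h'} .
\]
McCann's condition will be replaced by $\sfm\ge\kappa\chi_h$. For $h(\rho)=\rho$
we have $\chi_h=1$. The next lemma shows that $\chi_h$ can be made arbitrarily
small on a given compact set without becoming large elsewhere.

\begin{lemma}[Construction of the mobility]\label{le:h}
Let $0<\kappa'\le\kappa_1$, and let $\sfm\ge\kappa_1$ outside
$[a,\bar a]\subset(0,\infty)$. Then there is a mobility $h$ with
$\sfm\ge\kappa'\chi_h$. If $\kappa'<\kappa_1$, then $h(\rho)=\rho$ near $0$ and
$h''$ has compact support in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha=\kappa_1/\kappa'\ge1$. Take $r>0$ so small that $a_0:=(\alpha-1)r<a$.
With $y=\rho-a_0$ define
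\[
h(\rho)=\rho\ \text{ on }[0,a_0],\qquad h(\rho)=a_0+\frac{ry}{r+y}\ \text{ on }[a_0,a],
\]
and continue $h$ affinely with slope $h'(a)$. This is a mobility. At $a_0$ and
$a$ we set $h''=0$.

On $(0,a_0]$ we have $\chi_h=1$. On $(a_0,a)$ we have $h'=r^2/(r+y)^2$ and
$h\ge r\rho/(r+y)$. Therefore
\[
\frac{\rho h'}h\le\frac r{r+y},\qquad
\chi_h\le\frac{r+\rho}{r+y}=1+\frac{a_0}{r+y}\le\alpha .
\]
On $[a,\infty)$, concavity and $h\ge h(a)$ give
\[
\chi_h=\frac{\rho h'(a)}{h(\rho)}\le\min\Big\{1,\ \frac\rho a\cdot\frac r{r+a-a_0}\Big\}.
\]
So $\kappa'\chi_h\le\kappa_1$ everywhere, and $\chi_h\to0$ uniformly on
$[a,\bar a]$ as $r\to0$. Since $\min_{[a,\bar a]}\sfm>0$, any sufficiently small
$r$ will do.
\end{proof}

For $\rho>0$, a symmetric matrix $A$ and $\xi,v\in\R^d$, let
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(\rho,A,\xi,v):={}&h'P\big(|A|^2-(\tr A)^2\big)+hP'(\tr A)^2\\
&+h''P\,\xi\cdot\big(Av-(\tr A)v\big)-\tfrac12h''P'|\xi|^2|v|^2 ,
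\end{aligned}
\end{equation}
where $|A|$ is the Frobenius norm.

\begin{lemma}[Coercivity]\label{le:Q}
Let $\sfm\ge\kappa'\chi_h$ with $\kappa'\ge\kappa$ and $\kappa'>0$. Then $Q\ge0$.
If $\kappa'>\kappa$ and $h''$ has compact support in $(0,\infty)$, then
\[
Q\ge c\,\big(P|A|^2+|h''|\,|\xi|^2|v|^2\big).
\]
\end{lemma}

\begin{proof}
Let $A^\circ$ be the trace-free part of $A$. Put $z=|\xi||v|$,
$B=hP'-\kappa h'P$ and
\[
Q_0=h'P|A^\circ|^2+B(\tr A)^2,\qquad Q_1=\tfrac12|h''|P'z^2 .
\]
Multiplying the hypothesis by $hP/\rho$ gives
\begin{equation}\label{eq:B}
B\ge(\kappa'-\kappa)h'P+\kappa'\,\frac{|h''|hP}{2h'}\ge0 .
\end{equation}
We have $|A|^2-(\tr A)^2=|A^\circ|^2-\kappa(\tr A)^2$ and
$Av-(\tr A)v=A^\circ v-\kappa(\tr A)v$. A trace-free symmetric matrix satisfies
$|A^\circ v|\le\sqrt\kappa\,|A^\circ||v|$. Hence $Q\ge Q_0+Q_1-Q_2$ with
\[
Q_2=|h''|Pz\big(\sqrt\kappa\,|A^\circ|+\kappa|\tr A|\big).
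\]
If $h''=0$, then $Q_2=0$. Otherwise $B>0$, and Cauchy-Schwarz and \eqref{eq:B} give
\[
Q_2^2\le|h''|^2P^2z^2\Big(\frac\kappa{h'P}+\frac{\kappa^2}B\Big)Q_0
=\frac{\kappa|h''|hP}{h'B}\cdot2Q_1Q_0\le4\,\frac\kappa{\kappa'}\,Q_0Q_1 .
\]
In both cases $Q\ge(1-\sqrt{\kappa/\kappa'})(Q_0+Q_1)\ge0$. For the second claim,
\eqref{eq:B} and $h'\ge c$ give $Q_0\ge cP|A|^2$, and $P'\ge c$ on the support of
$h''$.
\end{proof}

\subsection{The diffusion term}

Let $\mathrm{II}(v,v)=v\cdot\partial_v\nn$ be the second fundamental form of
$\partial X$, and choose $\kappa_0\ge0$ with $\mathrm{II}\ge-\kappa_0$. Take a
smooth function $f$ on $X$ with $\partial_\nn f=1$, and put
$w=\mathrm e^{-2\kappa_0f}$. If $X$ is convex we take $\kappa_0=0$, so that $w=1$.

Given smooth functions $\rho>0$ and $\varphi$ with $\partial_\nn\varphi=0$, we
write
\begin{equation}\label{eq:notation}
v=\nabla\varphi,\qquad A=D^2\varphi,\qquad \zeta=\tfrac12wh'(\rho)|v|^2,\qquad
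Z=\DIV(wh(\rho)v).
\end{equation}
The function $\zeta$ is nonnegative and Lipschitz, and almost everywhere
\begin{equation}\label{eq:zetaZ}
\begin{aligned}
\nabla\zeta&=wh'Av+\tfrac12|v|^2(wh''\nabla\rho+h'\nabla w),\\
Z&=wh\Delta\varphi+wh'\nabla\rho\cdot v+h\nabla w\cdot v .
\end{aligned}
\end{equation}

\begin{lemma}\label{le:diff}
We have
\[
\int P'\big(Z\Delta\varphi-\nabla\rho\cdot\nabla\zeta\big)
\ge\int\big(w\,Q(\rho,A,\nabla\rho,v)+R_1\big),
\]
where
\[
R_1=hP'\Delta\varphi\,\nabla w\cdot v
+h'P\big(\nabla w\cdot(2Av-v\Delta\varphi)+\tfrac12|v|^2\Delta w\big)
+\tfrac12h''P|v|^2\nabla\rho\cdot\nabla w .
\]
\end{lemma}

\begin{proof}
Put $Y=w(Av-v\Delta\varphi)+\frac12|v|^2\nabla w$. By \eqref{eq:zetaZ}, the
integrand on the left is
\[
whP'(\Delta\varphi)^2+hP'\Delta\varphi\,\nabla w\cdot v
-\tfrac12wh''P'|\nabla\rho|^2|v|^2-h'P'\nabla\rho\cdot Y .
\]
We write $h'P'\nabla\rho=\nabla(h'P)-h''P\nabla\rho$ and integrate by parts:
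\[
-\int h'P'\nabla\rho\cdot Y=\int\big(h'P\DIV Y+h''P\nabla\rho\cdot Y\big)
-\int_{\partial X}h'P\,Y\cdot\nn .
\]
Here
\[
\DIV Y=w\big(|A|^2-(\Delta\varphi)^2\big)+\nabla w\cdot(2Av-v\Delta\varphi)
+\tfrac12|v|^2\Delta w .
\]
The volume terms add up to $wQ+R_1$. Differentiating $v\cdot\nn=0$ along the
tangent vector $v$ gives $Av\cdot\nn=-\mathrm{II}(v,v)$. Hence
$Y\cdot\nn\le(\kappa_0w+\frac12\partial_\nn w)|v|^2=0$.
\end{proof}

\subsection{The estimate for the linearized flow}

\begin{proposition}\label{pr:linear}
Let Assumption A hold. For all $T,M>0$ there is $L$ such that
\[
\|DS_t^\eps(\rho_0)\delta_0\|_{S^\eps_t\rho_0}\le L\,\|\delta_0\|_{\rho_0}
\]
for all $t\le T$, $\eps\in(0,1]$, $\rho_0\in\calD$ of mass at most $M$, and
$\delta_0\in W^{1,p}(X)$ with $\theta\int\delta_0=0$.
\end{proposition}

\begin{proof}
Fix $\kappa'\in(\kappa,\kappa_1)$ and take $h$ from Lemma~\ref{le:h}. Write
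$\rho(t)=S_t^\eps\rho_0$ and $\delta(t)=DS_t^\eps(\rho_0)\delta_0$, and put
\[
k=\rho\,\partial_\rho G,\qquad j=\rho h'-h .
\]
The function $j$ is bounded, vanishes near $\rho=0$, and satisfies $|j|\le\rho$
and $j'=\rho h''$.

\underline{Step 1: The dual equation.} Fix $t_1\in(0,T]$ and a smooth $\psi_1$ with
$\partial_\nn\psi_1=0$. On $(0,t_1]$ solve the linear backward parabolic problem
\[
\partial_t\psi+P'\Delta\psi+b\cdot\nabla\psi+(g+k)\Big(\psi-\theta\int\rho\psi\Big)=0,
\qquad\partial_\nn\psi=0,\qquad\psi(t_1)=\psi_1 .
\]
Its solution is $C^{1,2}$ up to $t_1$ and smooth for $t<t_1$. The function
$\varphi=\psi-\theta\int\rho\psi$ satisfies
\begin{equation}\label{eq:dual}
\partial_t\varphi=-P'\Delta\varphi-b\cdot\nabla\varphi-(g+k)\varphi+\theta e(t),
\qquad\theta\int\rho\varphi=0,
\end{equation}
where $e$ does not depend on $x$. Let $\dot\gamma$ be the derivative of $\gamma$
in the direction $\delta$. Linearizing \eqref{eq:regweak} gives
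\[
\int\varphi\,\partial_t\delta=\int\delta\big(P'\Delta\varphi+b\cdot\nabla\varphi
+(g+k)\varphi\big)-\theta\dot\gamma\int\rho\varphi .
\]
Since $\theta\int\delta=0$, it follows that $\int\varphi\delta$ is constant in
time.

\underline{Step 2: The derivative of the dual norm.} With the notation
\eqref{eq:notation}, set
\[
N(t)=\int\big(wh(\rho)|v|^2+4\rho\varphi^2\big).
\]
This is comparable to $\int\rho(|v|^2+4\varphi^2)$, with constants independent of
$\rho$. We have
\[
\frac12\ddt\int wh|v|^2=\int\zeta\,\partial_t\rho+\int whv\cdot\nabla\partial_t\varphi .
\]
We insert \eqref{eq:regweak} and \eqref{eq:dual}, drop
$\eps\int_{\partial X}\zeta\ge0$, and integrate the terms with $P'\Delta\varphi$
and $k\varphi$ by parts. This gives
\begin{align*}
\frac12\ddt\int wh|v|^2\ge{}&\int P'\big(Z\Delta\varphi-\nabla\rho\cdot\nabla\zeta\big)
+\int\big(\rho b\cdot\nabla\zeta-whv\cdot\nabla(b\cdot v)\big)\\
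&+\int\big(\rho g\zeta+Zk\varphi-whv\cdot\nabla(g\varphi)\big).
\end{align*}
The first integral is treated in Lemma~\ref{le:diff}. By \eqref{eq:zetaZ}, the
second integrand equals
\[
R_2=wj\,b\cdot Av+\tfrac12\rho|v|^2\,b\cdot(wh''\nabla\rho+h'\nabla w)-wh\,v\cdot(Db)v .
\]
The third integrand equals
\[
w\big(\tfrac12\rho h'-h\big)g|v|^2+hk\varphi\DIV(wv)+w\varphi\,v\cdot(h'k\nabla\rho-h\nabla g).
\]
Here $\nabla g=\nabla_xG+k\nabla\rho/\rho$ is the full gradient of $G(x,\rho(x))$,
so that $h'k\nabla\rho-h\nabla g=j\nabla g-\rho h'\nabla_xG$. We integrate the
term $wj\varphi\,v\cdot\nabla g$ by parts, using $v\cdot\nn=0$. The third integral
becomes $\int R_3$, with
\begin{align*}
R_3={}&w\big[(\tfrac12\rho h'-h)g-jG\big]|v|^2+(hk-jG)\,\varphi\DIV(wv)\\
&-w\rho\varphi\,v\cdot(h'\nabla_xG+h''G\nabla\rho).
\end{align*}

For the second part of $N$ we test \eqref{eq:regweak} with $2\varphi^2$ and use
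$-\int\nabla P\cdot\nabla(\varphi^2)=\int P\Delta(\varphi^2)$. The drift terms
cancel, and $e(t)$ drops out by \eqref{eq:dual}. We find
$\frac12\ddt\int4\rho\varphi^2\ge\int R_4$, where
\[
R_4=4P|v|^2+4(P-\rho P')\varphi\Delta\varphi-\rho(2g+4k)\varphi^2 .
\]
Altogether,
\begin{equation}\label{eq:N}
\tfrac12N'\ge\int\big(wQ+R_1+R_2+R_3+R_4\big).
\end{equation}

\underline{Step 3: Absorption of the remainders.} Write $\Lambda=\Lambda(K(t))\ge c$.
We claim that
\begin{equation}\label{eq:coeff}
\begin{gathered}
P+\rho P'\le CP\le C\Lambda\rho,\qquad |g|+|G|+|\nabla_xG|+|k|\le C\Lambda,\\
\rho^2k^2+j^2(1+G^2)\le C\Lambda\rho P .
\end{gathered}
\end{equation}
Where $\rho\le1$, this follows from (A1), from $|g|\le C\Gamma(K(t))$, and from
$j=0$ near $0$. Where $\rho\ge1$, it follows from (A2), from
$\Lambda(\rho)\le C\Lambda$, and from
$\rho^2\Gamma(\rho)^2=\Lambda(\rho)\,\rho P(\rho)$.

In $R_1,\dots,R_4$ the gradient $\nabla\rho$ occurs only together with $h''$. On
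the support of $h''$ the quantities $\rho$, $1/\rho$, $P$ and $G$ are bounded.
With $\omega=|v|+|\varphi|$, the bounds \eqref{eq:coeff} therefore give
\[
\sum_{i=1}^4|R_i|\le C\Big(\sqrt{\Lambda\rho}\;\omega\,\sqrt P\,|A|
+|h''||\nabla\rho||v|\,\omega+\Lambda\rho\,\omega^2\Big).
\]
We apply Young's inequality, Lemma~\ref{le:Q} and $|h''|\le C\rho$. The integrand
in \eqref{eq:N} is then at least $-C\Lambda\rho\omega^2$, and hence
\begin{equation}\label{eq:Gronwall}
N'(t)\ge-C\Lambda(K(t))\,N(t).
\end{equation}

\underline{Step 4: Conclusion.} By \eqref{eq:Gronwall} and the first bound in
\eqref{eq:density}, $N(t_0)\le C_{M,T}N(t_1)$ for $0<t_0<t_1$. For $\theta=1$,
subtracting the mean does not increase $\int\rho\psi^2$. Step 1 now gives
\begin{align*}
\int\psi_1\delta(t_1)=\int\varphi(t_0)\delta(t_0)
&\le C\,\|\delta(t_0)\|_{\rho(t_0)}\,N(t_0)^{1/2}\\
&\le L\,\|\delta(t_0)\|_{\rho(t_0)}
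\Big(\int\rho(t_1)\big(|\nabla\psi_1|^2+4\psi_1^2\big)\Big)^{1/2}.
\end{align*}
Let $t_0\to0$ and take the supremum over $\psi_1$.
\end{proof}

\section{Lipschitz semigroups and EVI flows}\label{se:proofs}

\subsection{The Main Result}

\begin{proof}[Proof of the Main Result]
\underline{Step 1: Regular data.} Let $\rho^0,\rho^1\in\calD$ have mass at most $M$.
By \eqref{eq:mass}, a regular curve between them whose length is at most
$\sfd(\rho^0,\rho^1)+1$ has masses bounded in terms of $M$. Its image under
$S_t^\eps$ is a regular curve, which by Proposition~\ref{pr:linear} is at most
$L$ times longer. Lemma~\ref{le:length} gives
\begin{equation}\label{eq:Lipeps}
\sfd(S^\eps_t\rho^0,S^\eps_t\rho^1)\le L\,\sfd(\rho^0,\rho^1)\qquad
\text{for }t\le T,\ \eps\in(0,1].
\end{equation}

\underline{Step 2: Bounded data.} Let $\rho_0\in\calX$ be a bounded density. Choose
uniformly bounded $\rho_0^n\in\calD$ with $\rho_0^n\to\rho_0$ in $L^1$. By
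Lemma~\ref{le:density}, the solutions $S_t^{1/n}\rho_0^n$ are uniformly bounded on
$[0,T]$. By Lemma~\ref{le:L1} they form a Cauchy sequence in $C([0,T];L^1)$. The
limit $S_t\rho_0$ is a weak solution. Again by Lemma~\ref{le:L1}, it is the only
weak solution with datum $\rho_0$ that is bounded on $[0,T]$. So $S$ is a
semigroup on bounded densities. Estimate \eqref{eq:Lipeps} and the second bound
in \eqref{eq:density} pass to the limit.

\underline{Step 3: Measure data.} Bounded densities are dense in $\calX$, and
$\calX$ is complete. Hence $S$ extends uniquely to a semigroup on $\calX$ that
satisfies \eqref{eq:Lip}. Each orbit is a locally uniform limit of continuous
curves, so it is continuous on $[0,\infty)$. The second bound in
\eqref{eq:density} shows that $S_s\mu$ is a bounded density for every $s>0$.
Since $S_t\mu=S_{t-s}S_s\mu$, Step 2 shows that the orbit is a weak solution.

If $(\mu_t)$ is any weak solution, Step 2 gives $\mu_t=S_{t-s}\mu_s$ for $0<s<t$.
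Letting $s\to0$ and using \eqref{eq:Lip}, we obtain $\mu_t=S_t\mu_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:bounded}]
Modify $P$ and $G$ for $\rho>K$ so that $P'=1$ and $G=0$ for large $\rho$. Then
Assumption A holds, and both solutions solve the modified equation on $[0,T]$.
By Step 2 above they are orbits of its semigroup.
\end{proof}

\begin{remark}[Consistency with the EVI flow]\label{re:same}
In Example~\ref{ex:GF} let $V=0$, and suppose that $\E$ generates an
EVI$_\lambda$ flow on $(\calX,\sfd)$. Then this flow is $S$. So its orbits from
arbitrary measures are exactly the weak solutions.

Indeed, let $\rho_0\in\calD$. Since $b=0$, the maximum principle keeps the
solution positive without inflow, and $S_t\rho_0$ is classical. Put
$\xi=E'(\rho)-\theta\int\rho E'(\rho)$ and $I=\int\rho(|\nabla\xi|^2+4\xi^2)$. Then
$\ddt\E=-I$, and the metric speed is at most $I^{1/2}$. Convexity of $E$ gives
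$\E(\nu)-\E(\rho)\ge\int\xi\dd(\nu-\rho)$, so by \eqref{eq:test} the metric slope
is also at most $I^{1/2}$. The orbit is thus a curve of maximal slope, and hence
an EVI solution by \cite[Thm.~4.2]{MuS20}. Both flows are continuous in the
initial datum, so they agree on $\calX$.
\end{remark}

\subsection{The EVI flow for the equivalent distance}

\begin{proof}[Proof of Theorem~\ref{th:EVI}]
Here $b=0$, $G=0$, $\eps=0$ and $w=1$, and $\calD$ consists of probability
densities. By the maximum principle, the classical flow $S$ on $\calD$ is global.

\underline{Step 1: Distance and energy.} Take $h$ from Lemma~\ref{le:h} with
$\kappa'=\kappa_1=\kappa$. For $\int\delta=0$ define the Hilbert norm
\[
\|\delta\|_{h,\rho}=\sup\Big\{\int\varphi\delta\ :\ \int h(\rho)|\nabla\varphi|^2\le1\Big\}.
\]
Let $\W_h$ be the associated length distance on $\calD$, defined with regular
curves. Since $c\rho\le h\le\rho$, Lemma~\ref{le:length} gives
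$\W_2\le\W_h\le c^{-1/2}\W_2$. The completion of $(\calD,\W_h)$ is therefore
$\calP(X)$. It is a compact length space, hence geodesic. Choose $U$ with
$U''=P'/h$, and let $\U$ be the lower semicontinuous relaxation of
$\calD\ni\rho\mapsto\int U(\rho)$. It is bounded below by Jensen's inequality.

\underline{Step 2: Infinitesimal contraction.} Let
$\partial_t\varphi=-P'(\rho)\Delta\varphi$ with $\partial_\nn\varphi=0$. Since
$R_1=0$, Lemmas~\ref{le:diff} and~\ref{le:Q} give
$\frac12\ddt\int h|\nabla\varphi|^2\ge\int Q\ge0$. The duality argument in
Proposition~\ref{pr:linear} then yields
\begin{equation}\label{eq:contr}
\|DS_t(\rho)\delta\|_{h,S_t\rho}\le\|\delta\|_{h,\rho}\qquad\text{for all }t\ge0 .
\end{equation}

\underline{Step 3: The EVI.} We follow \cite{DaS08}. Let $(\rho_s)$ be a regular
curve from $\nu\in\calD$ to $\mu\in\calD$, and put $\tilde\rho_s=S_{st}\rho_s$.
For a.e.\ $s>0$,
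\[
\partial_s\tilde\rho_s-t\,\Delta P(\tilde\rho_s)=DS_{st}(\rho_s)\,\partial_s\rho_s .
\]
Since $\Delta P(\tilde\rho)=\DIV(h(\tilde\rho)\nabla U'(\tilde\rho))$ with no flux,
the scalar product of $\Delta P(\tilde\rho_s)$ and $\partial_s\tilde\rho_s$ equals
$-\partial_s\int U(\tilde\rho_s)$. Expanding the square in \eqref{eq:contr} gives
\[
\|\partial_s\tilde\rho_s\|^2_{h,\tilde\rho_s}+2t\,\partial_s\!\int U(\tilde\rho_s)
\le\|\partial_s\rho_s\|^2_{h,\rho_s}.
\]
We integrate over $[s_0,1]$, let $s_0\to0$, and minimize over curves and their
parametrizations. This gives
\[
\W_h^2(S_t\mu,\nu)+2t\int U(S_t\mu)\le\W_h^2(\mu,\nu)+2t\int U(\nu).
\]
By \eqref{eq:contr}, $S$ extends to a continuous semigroup of $\W_h$-contractions
on $\calP(X)$. We approximate $\mu$ by elements of $\calD$ and $\nu$ by a recovery
sequence for $\U$, and obtain
\[
\frac{\W_h^2(S_t\mu,\nu)-\W_h^2(\mu,\nu)}{2t}\le\U(\nu)-\U(S_t\mu)
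\]
for all $\mu\in\calP(X)$, all $\nu$ with $\U(\nu)<\infty$, and all $t>0$. By the
semigroup property and lower semicontinuity, this is EVI$_0$. The estimate in
$\W_2$ follows from the contraction in $\W_h$, with $L=c^{-1/2}$.
\end{proof}

\appendix
\section{Optimality of the exponents}

\begin{proposition}[The diffusion exponent]\label{pr:sharpP}
Let $d\ge2$, $b=0$, and let $G$ be bounded. Suppose that
$P'(\rho)\le C\rho^{m-1}$ for $\rho\ge1$, with $m<\kappa$. Then there are no
$L,T>0$ such that \eqref{eq:Lip} holds for the classical solutions of
\eqref{eq:PDE} with data in $\calD$ of mass at most $2$.
\end{proposition}

\begin{proof}
These solutions are global by the maximum principle. Put
$J(\rho)=\int|\nabla P(\rho)|^2/\rho$.

\underline{Step 1: Concentrated bumps with small $J$.} Given $c_0,\alpha>0$ and an
interior point, say $0$, we find smooth $u\ge0$ with $\int u=\alpha$, supported
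arbitrarily near $0$, and with $J(c_0+u)$ arbitrarily small. If $d\ge3$ we may
enlarge $m$ so that $\frac12<m<\kappa$. If $d=2$, then $m<\frac12$. Put
$e=m-\frac12\ne0$. For $\rho\ge c_0$ we have $J(\rho)\le C\int|\nabla\rho^e|^2$.

For $d\ge3$, let $\eta$ be a cutoff function and put
$c_0+u=c_0(1+\beta\eta(x/r))^{1/e}$, where $\beta>0$ is fixed by $\int u=\alpha$.
Then $\beta\le Cr^{-de}$, and $J\le C\beta^2r^{d-2}\le Cr^{2d(\kappa-m)}\to0$ as
$r\to0$.

For $d=2$, take cutoffs $0\le\eta\le1$ that equal $1$ near $0$, with shrinking
supports and $\int|\nabla\eta|^2\to0$. Put $c_0+u=c_0(1-\beta\eta)^{1/e}$. Since
$\int u\to\infty$ as $\beta\uparrow1$, some $\beta\in(0,1)$ gives $\int u=\alpha$.
Then $J\le C\int|\nabla\eta|^2\to0$.

\underline{Step 2: A universal speed bound.} Suppose that \eqref{eq:Lip} holds. Let
$\rho$ be a smooth positive probability density and $0<c_0<\min\rho$. We
approximate $\rho-c_0$ by finite sums of interior Dirac masses and apply Step 1.
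This gives smooth positive probability densities $\rho_n\to\rho$ weakly with
$J(\rho_n)\le1$. By \eqref{eq:BB},
\[
\limsup_{s\to0}\frac{\sfd(S_s\rho_n,\rho_n)}s\le C_0:=1+\sup|G| .
\]
By \eqref{eq:Lip}, $\sfd(S_t\rho_n,\rho_n)\le LN\,\sfd(S_{t/N}\rho_n,\rho_n)$ for
$t\le T$ and large integers $N$. Letting $N\to\infty$ and then $n\to\infty$, we
obtain $\sfd(S_t\rho,\rho)\le LC_0t$.

We now use \eqref{eq:test}, divide by $t$ and let $t\to0$. This gives
$|\int\nabla P(\rho)\cdot\nabla\zeta|\le C\|\zeta\|_{C^1}$, with $C$ independent
of $\rho$. That is false for $\rho$ proportional to $2+\sin(Nx_1)$ and
$\zeta=N^{-1}\sin(Nx_1)$, as $N\to\infty$.
\end{proof}

With $G=0$ the same proof works for $\W_2$. Hence the threshold $\kappa$ at large
densities in Theorem~\ref{th:EVI} is exact.

\begin{proposition}[The reaction exponents]\label{pr:sharpG}
Let $m>1$, and let $1<q<\frac{m+1}2$ or $q>m+\frac1d$. Then there are no
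$L,T,M>0$ such that \eqref{eq:Lip} holds in $\HK$ for all bounded solutions of
the Neumann problem for \eqref{eq:absorb} with mass at most $M$.
\end{proposition}

\begin{proof}
Let $0$ be an interior point of $X$. Let $\mathcal B(t,x)$ be the Barenblatt
solution of $\partial_t\mathcal B=\Delta\mathcal B^m$ with unit mass
\cite{Vaz07}, shifted in time so that $\mathcal B(0)$ is bounded. For
$\varrho,\ell>0$ and $\lambda\ge0$ put
\[
\tau=\ell^2\varrho^{1-m},\qquad M_0=\varrho\ell^d,\qquad z=\tau\varrho^{q-1},\qquad
u_\lambda(t,x)=\varrho\,\mathcal B(\lambda+t/\tau,x/\ell).
\]
Then $u_\lambda$ solves the porous medium equation and has mass $M_0$. Let
$\rho_\lambda$ solve \eqref{eq:absorb} with datum $u_\lambda(0)$. For fixed
$\lambda$ and small $\ell$, the comparison principle gives
$\rho_\lambda\le u_\lambda$ on $[0,\tau]$. So the mass lost by time $\tau$ satisfies
\[
\int_0^\tau\!\!\int\rho_\lambda^q\le zM_0\,\|\mathcal B(\lambda)\|_\infty^{q-1}.
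\]
If $z$ is small, the solution with $\lambda=0$ thus keeps at least half of its
mass, on a set of measure at most $C\ell^d$. By Jensen's inequality it loses at
least $c_1zM_0$, where $c_1=c_1(m,q,d)>0$.

Fix $\lambda$ with $\|\mathcal B(\lambda)\|_\infty^{q-1}\le c_1/2$. By
\eqref{eq:mass} and $\HK\le\W_2$,
\[
\HK(\rho_0(\tau),\rho_\lambda(\tau))\ge\tfrac14c_1z\sqrt{M_0},\qquad
\HK(\rho_0(0),\rho_\lambda(0))\le C\ell\sqrt{M_0}.
\]
It remains to arrange $\ell,\tau,M_0,z\to0$ and
$z/\ell=\ell\varrho^{q-m}\to\infty$. If $q<\frac{m+1}2$, let $\varrho\to0$ and
$\ell=\varrho^s$ with $\frac{m-1}2<s<m-q$. If $q>m+\frac1d$, let
$\varrho\to\infty$ and $\ell=\varrho^{-s}$ with
$\max\{\frac1d,\frac{q-m}2\}<s<q-m$.
\end{proof}

{\footnotesize
\begin{thebibliography}{CPSV18}

\bibitem[Ama89]{Ama89} H.~Amann. Dynamic theory of quasilinear parabolic systems
III. Global existence. \emph{Math. Z.} 202, 1989.

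\bibitem[Ama90]{Ama90} H.~Amann. Dynamic theory of quasilinear parabolic
equations II. Reaction-diffusion systems. \emph{Differential Integral Equations}
3, 1990.

\bibitem[AMS19]{AMS19} L.~Ambrosio, A.~Mondino, and G.~Savar\'e. Nonlinear
diffusion equations and curvature conditions in metric measure spaces.
\emph{Mem. Amer. Math. Soc.} 262, 2019.

\bibitem[BoC14]{BoC14} F.~Bolley and J.~A. Carrillo. Nonlinear diffusion:
geodesic convexity is equivalent to Wasserstein contraction. \emph{Comm. Partial
Differential Equations} 39, 2014.

\bibitem[BrF83]{BrF83} H.~Brezis and A.~Friedman. Nonlinear parabolic equations
involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62, 1983.

\bibitem[CLSS10]{CLSS10} J.~A. Carrillo, S.~Lisini, G.~Savar\'e, and
D.~Slep\v{c}ev. Nonlinear mobility continuity equations and generalized
displacement convexity. \emph{J. Funct. Anal.} 258, 2010.

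\bibitem[CPSV18]{CPSV18} L.~Chizat, G.~Peyr\'e, B.~Schmitzer, and F.-X. Vialard.
An interpolating distance between optimal transport and Fisher-Rao metrics.
\emph{Found. Comput. Math.} 18, 2018.

\bibitem[DaS08]{DaS08} S.~Daneri and G.~Savar\'e. Eulerian calculus for the
displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.}
40, 2008.

\bibitem[DMO22]{DMO22} N.~De Ponti, M.~Muratori, and C.~Orrieri. Wasserstein
stability of porous medium-type equations on manifolds with Ricci curvature
bounded below. \emph{J. Funct. Anal.} 283, 2022.

\bibitem[DNS09]{DNS09} J.~Dolbeault, B.~Nazaret, and G.~Savar\'e. A new class of
transport distances between measures. \emph{Calc. Var. Partial Differential
Equations} 34, 2009.

\bibitem[Fle21]{Fle21} F.~Flei{\ss}ner. A minimizing movement approach to a class
of scalar reaction-diffusion equations. \emph{ESAIM Control Optim. Calc. Var.}
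27, 2021.

\bibitem[KMV16]{KMV16} S.~Kondratyev, L.~Monsaingeon, and D.~Vorotnikov. A new
optimal transport distance on the space of finite Radon measures. \emph{Adv.
Differential Equations} 21, 2016.

\bibitem[KoV19]{KoV19} S.~Kondratyev and D.~Vorotnikov. Spherical
Hellinger-Kantorovich gradient flows. \emph{SIAM J. Math. Anal.} 51, 2019.

\bibitem[KoV20]{KoV20} S.~Kondratyev and D.~Vorotnikov. Nonlinear Fokker-Planck
equations with reaction as gradient flows of the free energy. \emph{J. Funct.
Anal.} 278, 2020.

\bibitem[LSU68]{LSU68} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N.
Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer.
Math. Soc., 1968.

\bibitem[Las26a]{Las26a} V.~Laschos. Convex energies and EVI flows in
Hellinger-Kantorovich geometry. arXiv:2611.40057, 2026.

\bibitem[Las26b]{Las26b} V.~Laschos. Splitting the squared distance: EVI gradient
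flows beyond one-sided curvature. arXiv:2612.09936, 2026.

\bibitem[LaM19]{LaM19} V.~Laschos and A.~Mielke. Geometric properties of cones
with applications on the Hellinger-Kantorovich space, and a new distance on the
space of probability measures. \emph{J. Funct. Anal.} 276, 2019.

\bibitem[LaM22]{LaM22} V.~Laschos and A.~Mielke. Evolutionary Variational
Inequalities on the Hellinger-Kantorovich and Spherical Hellinger-Kantorovich
spaces. arXiv:2207.09815; \emph{Comm. Partial Differential Equations} 51, 2026.

\bibitem[LiM13]{LiM13} M.~Liero and A.~Mielke. Gradient structures and geodesic
convexity for reaction-diffusion systems. \emph{Philos. Trans. Roy. Soc. A} 371,
2013.

\bibitem[LMS18]{LMS18} M.~Liero, A.~Mielke, and G.~Savar\'e. Optimal
entropy-transport problems and a new Hellinger-Kantorovich distance between
positive measures. \emph{Invent. Math.} 211, 2018.

\bibitem[LMS23]{LMS23} M.~Liero, A.~Mielke, and G.~Savar\'e. Fine properties of
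geodesics and geodesic $\lambda$-convexity for the Hellinger-Kantorovich
distance. \emph{Arch. Ration. Mech. Anal.} 247, 2023.

\bibitem[LiMS12]{LiMS12} S.~Lisini, D.~Matthes, and G.~Savar\'e. Cahn-Hilliard and
thin film equations with nonlinear mobility as gradient flows in
weighted-Wasserstein metrics. \emph{J. Differential Equations} 253, 2012.

\bibitem[LuS21]{LuS21} G.~Luise and G.~Savar\'e. Contraction and regularizing
properties of heat flows in metric measure spaces. \emph{Discrete Contin. Dyn.
Syst. Ser. S} 14, 2021.

\bibitem[McC97]{McC97} R.~J. McCann. A convexity principle for interacting gases.
\emph{Adv. Math.} 128, 1997.

\bibitem[Mur26]{Mur26} K.~Murai. The evolution variational inequality for
weighted Wasserstein metrics in non-convex bounded domains. arXiv:2605.13420,
2026.

\bibitem[MuS20]{MuS20} M.~Muratori and G.~Savar\'e. Gradient flows and Evolution
Variational Inequalities in metric spaces. I: structural properties. \emph{J.
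Funct. Anal.} 278, 2020.

\bibitem[OtW05]{OtW05} F.~Otto and M.~Westdickenberg. Eulerian calculus for the
contraction in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 37, 2005.

\bibitem[PQV14]{PQV14} B.~Perthame, F.~Quir\'os, and J.~L. V\'azquez. The
Hele-Shaw asymptotics for mechanical models of tumor growth. \emph{Arch. Ration.
Mech. Anal.} 212, 2014.

\bibitem[Pie82]{Pie82} M.~Pierre. Uniqueness of the solutions of
$u_t-\Delta\varphi(u)=0$ with initial datum a measure. \emph{Nonlinear Anal.} 6,
1982.

\bibitem[V\'az07]{Vaz07} J.~L. V\'azquez. \emph{The Porous Medium Equation:
Mathematical Theory}. Oxford University Press, 2007.

\bibitem[Wan14]{Wan14} F.-Y. Wang. \emph{Analysis for Diffusion Processes on
Riemannian Manifolds}. World Scientific, 2014.

\end{thebibliography}}

\end{document}
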